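# Macdonald complexes for all weights: existence, orthogonality and a strong Macdonald theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Khoroshkin and Makedonskyi categorified the double affine Hecke algebra, outside type $G_2$, using modules over an Iwahori Lie superalgebra. They constructed eigenobjects of the Cherednik functors for dominant weights, and conjectured that eigenobjects exist for all weights and are Ext-orthogonal. We prove both conjectures, including the symmetric case, for every simple Lie algebra, with bounded complexes of finite-dimensional modules. The main step shows that the Ext algebra of the normalized eigenobject is free supercommutative on generators of explicit degrees. This extends the strong Macdonald theorem from weight zero to all weights.

## 1. Results

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex simple Lie algebra of rank $r$, with positive roots $\Phi_+$ and Weyl group $W$. Let $Q$, $P$ and $P^\vee$ be the root, weight and coweight lattices. Put $\mathfrak I=\mathfrak h\oplus\mathfrak n_+\oplus z\mathfrak g[z]$ and $\mathfrak a=\mathfrak I[\xi]$, where $\xi$ is odd.

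Modules are graded by $\mathfrak h$-weight, by $z$-degree in $\langle P,P^\vee\rangle\subset\mathbb Q$, and by $\xi$-degree. The one-dimensional module of weight $\lambda$ is $\mathbb C_\lambda$. The functors $\mathbf q,\mathbf t$ raise the last two degrees, and $\tau=\mathbf t[1]$. On characters, $\mathbf q$ and $\tau$ act by $q$ and $t$. Put
$$\hom(M,M')=\bigoplus_{n,b,i}\operatorname{Hom}(M,\mathbf q^n\tau^bM'[i]).$$
The displayed summand has *degree* $q^nt^by^i$, and $\mathcal P$ denotes the Poincaré series. Signs are fixed so that $i$ is the parity.

### Previous results

Kato, Khoroshkin and Makedonskyi [KKM] defined derived autoequivalences $T_0,\dots,T_r$ and $X^\nu=\mathbb C_\nu\otimes-$. They proved the relations of the double affine braid group for $\mathfrak g\ne G_2$, and thus obtained Cherednik functors $\mathbf Y^\mu$. For dominant $\lambda$ they constructed an eigenobject whose character is the nonsymmetric Macdonald polynomial $E_\lambda$. They remark that their method also handles antidominant weights, but not general ones.

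Their **Conjecture E** asks for eigenobjects for all $\lambda$, with characters proportional to $E_\lambda$. Their **Conjecture F** asks that these be mutually Ext-orthogonal, and likewise their inductions to $\mathfrak g[z,\xi]$ for dominant $\lambda$. They treat $\mathfrak{sl}_2$ using explicit finite-dimensional modules. I know of no proof in higher rank.

A geometric braid action for all finite root systems is due to Bezrukavnikov and Riche [BR]. Khoroshkin [Kh] constructed complexes with symmetric Macdonald characters. The theory without $\xi$ is developed in [FKMO]. The algebra $\hom(\mathbb C_0,\mathbb C_0)$ was computed by Fishel, Grojnowski and Teleman in their proof of the strong Macdonald conjecture [FGT]. Slofstra [Sl] extended this computation to twisted parahorics.

### New results

**Theorem 1.** *The functors $T_i$ satisfy the braid relations in every type, including $G_2$.*

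Let $\lambda_+$ and $\lambda_-$ be the dominant and antidominant elements of $W\lambda$. Let $v_\lambda\in W$ be shortest with $v_\lambda\lambda=\lambda_-$. Call $M$ a *$\lambda$-eigenobject* if
$$\mathbf Y^\mu M\cong \mathbf q^{-\langle\lambda,\mu\rangle}\tau^{\langle\rho+v_\lambda^{-1}\rho,\,\mu\rangle}M\qquad\text{for all dominant }\mu\in P^\vee .$$
This is the eigenvalue in Conjecture E. The category $\mathcal D$ and the Bruhat order $\preceq$ on $P$ are defined in §2.

**Theorem 2.** *For every $\lambda\in P$ there is a unique $\lambda$-eigenobject $\mathbb E_\lambda\in\mathcal D$ whose cohomology has weights $\preceq\lambda$ and has $\lambda$-weight space $\mathbb C$ in degree zero. Its character is $E_\lambda$.*

For $\beta\in\Phi_+$ put
$$N_\beta(\lambda)=\begin{cases}-\langle\lambda_-,\beta^\vee\rangle&\text{if }v_\lambda^{-1}\beta>0,\\-\langle\lambda_-,\beta^\vee\rangle-1&\text{if }v_\lambda^{-1}\beta<0,\end{cases}\qquad N(\lambda)=\max_\beta N_\beta(\lambda).$$
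For $n\ge1$, define integers $d_{n,1},\dots,d_{n,r}\ge0$ by
$$\#\{j:d_{n,j}\ge i\}=\#\{\beta\in\Phi_+:N_\beta(\lambda)<n,\ \operatorname{ht}\beta^\vee=i\}\qquad(i\ge1).\tag{1.1}$$
These are the exponents of an ideal of coroots, as in [ABCHT]; their existence also follows from our proof. For $n>N(\lambda)$ they are the exponents of $W$.

**Theorem 3.** *The algebra $\hom(\mathbb E_\lambda,\mathbb E_\lambda)$ is free supercommutative. It has $r$ even generators of degree $t$ and, for each $n\ge1$ and $1\le j\le r$, an even generator of degree $q^nt^{d_{n,j}+1}$ and an odd generator of degree $q^nt^{d_{n,j}}y$.*

At $y=-1$, its Poincaré series is the Macdonald–Cherednik norm formula. The case $\lambda=0$ is the Iwahori case of [FGT], which we do not use.

**Theorem 4.** *For every $\lambda\in P$ there is a bounded complex $\mathbb F_\lambda$ of finite-dimensional $\mathfrak a$-modules with the following properties.*

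1. *It is a $\lambda$-eigenobject, its cohomology has weights $\preceq\lambda$, and*
$$\operatorname{ch}\mathbb F_\lambda=E_\lambda\prod_{n=1}^{N(\lambda)}\prod_{j=1}^r(1-q^nt^{d_{n,j}+1}).$$
2. *$\hom(\mathbb F_\lambda,\mathbb F_\nu)=0$ for all $\lambda\ne\nu$.*
3. *For dominant $\lambda$, the character of the complex $\mathbb P_\lambda=\mathbf L\mathrm{Ind}\,\mathbb F_\lambda$ of $\mathfrak g[z,\xi]$-modules is a nonzero multiple of the Macdonald polynomial $P_\lambda$. For distinct dominant $\lambda,\nu$ we have $\hom_{\mathfrak g[z,\xi]}(\mathbb P_\lambda,\mathbb P_\nu)=0$.*

Thus Conjectures E and F hold, with finite-dimensional objects as in the $\mathfrak{sl}_2$ case of [KKM]. For the normalized complexes, which are infinite in general, we prove $\hom(\mathbb E_\lambda,\mathbb E_\nu)=0$ only when $\lambda\not\preceq\nu$.

The proof categorifies the intertwiners of Knop, Sahi and Cherednik [C]. The idea of obtaining eigenobjects as limits comes from [KKM] and [EH].

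## 2. The category and the braid action

### 2.1. Finiteness

Inside the derived category of graded $\mathfrak a$-modules, let $\mathcal D$ consist of the complexes whose total cohomology has finitely many weights and is finite-dimensional in $z$-degrees $\le n$, for every $n$. Call an object *finite* if its total cohomology is finite-dimensional. We use the standard dg enhancements.

Give a vector of weight $\nu$, $z$-degree $n$ and $\xi$-degree $b$ the *total degree* $\langle\nu,\rho^\vee\rangle+hn+b$, where $h$ is the Coxeter number. The complement of $\mathfrak h$ in $\mathfrak a$ has positive total degree and finite-dimensional components. Truncating a minimal free resolution therefore represents each finite object by a bounded complex of finite-dimensional modules. The Chevalley–Eilenberg complex gives the following bound.

**(2.1)** If $M\in\mathcal D$ has cohomology in $z$-degrees $\ge c$, and $M'$ is finite with cohomology in $z$-degrees $\le c'$, then $\hom(M,M')$ lies in $q$-degrees $\ge c-c'$. Its trigraded components are finite-dimensional.

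Call a tower $\cdots\to M_1\to M_0$ in $\mathcal D$ *convergent* if its cohomology weights lie in one finite set and the cones of its maps have cohomology in $z$-degrees tending to $+\infty$. Its homotopy limit lies in $\mathcal D$. By (2.1),
$$\hom(\lim M_k,M')=\operatorname{colim}\hom(M_k,M')\qquad(M'\text{ finite}).\tag{2.2}$$

Every $M\in\mathcal D$ is the limit of its finite $z$-degree truncations $M/M_{>n}$. By (2.2), this embeds $\mathcal D$ fully faithfully in the pro-category of finite objects. A dg endofunctor of the finite objects that commutes with shifts preserves convergent towers, because only finitely many $\mathbb C_\nu$ are involved. Such functors and their natural transformations therefore extend to $\mathcal D$, compatibly with convergent limits.

### 2.2. Braid relations

We use the following rank-one results from [KKM, §§2 and 3.3], which do not depend on the type of $\mathfrak g$. Put $D_i=\mathrm{Res}_i\mathbf L\mathrm{Ind}_i$, where induction is to integrable modules over the $i$-th minimal parahoric superalgebra.

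* We have $D_i\cong\tau\,\mathrm{Res}_i\mathbf R\mathrm{Coind}_i$. The unit and counit give triangles
$$M\xrightarrow{\eta}D_iM\xrightarrow{p}T_iM\to M[1],\qquad \tau M[-1]\xrightarrow{\kappa}\tau T_i^{-1}M\xrightarrow{\iota}D_iM\xrightarrow{\varepsilon}\tau M.\tag{2.3}$$
* $T_i$ commutes with $X^\nu$ if $\langle\nu,\alpha_i^\vee\rangle=0$, and $T_iX^\nu T_i\cong\tau X^{\nu-\alpha_i}$ if $\langle\nu,\alpha_i^\vee\rangle=1$.
* $T_i\mathbb C_0\cong\tau\mathbb C_0$, and $T_i$ acts on characters by the Demazure–Lusztig operator.

*Proof of Theorem 1.* Let $I\subset P_J$ be the Iwahori group and a parahoric group. The odd tangent bundle of a group $H$ is a supergroup with Lie superalgebra $(\operatorname{Lie}H)[\xi]$. A finite-dimensional $\mathfrak a$-module $M$ therefore defines an equivariant locally free $\Omega^\bullet$-module $\mathcal L(M)$ on $P_J/I$, and $\mathbf R\mathrm{Coind}_JM=R\Gamma(\mathcal L(M))$. No de Rham differential is involved.

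Let $\mathcal X$ be a smooth projective $I$-variety over $P_J/I$, with an $I$-stable simple normal crossing divisor $\partial$. The forms that restrict to zero on each component of $\partial$ form an ideal $\mathcal J_\partial=\Omega^\bullet_{\mathcal X}(\log\partial)(-\partial)$. It is stable under $I$ and under contraction by $\mathfrak I$. Put
$$\mathcal T_{\mathcal X,\partial}(M)=R\Gamma(\mathcal X,\mathcal J_\partial\,\mathcal L(M)).$$
For $\mathcal X=P_i/I$ and $\partial$ the base point, this is $T_i^{-1}M$ by (2.3).

Take a Bott–Samelson variety $P_{i_1}\times^I\cdots\times^IP_{i_l}/I$ with its usual boundary. Locally over $P_{i_1}/I$ this pair is a product, and $\mathcal J_\partial$ is the external product of the two ideals. Pushing forward and using induction gives $\mathcal T_{\mathcal X,\partial}\cong T_{i_1}^{-1}\cdots T_{i_l}^{-1}$.

The two sides of a braid relation give two compactifications of the open cell of $P_{\{i,j\}}/I$. By equivariant resolution, a third pair $(\mathcal X',\partial')$ dominates both, by maps $f$ that are isomorphisms over the cell. For such a map, pullback $\mathcal J_\partial\to Rf_*\mathcal J_{\partial'}$ is an isomorphism, since both sides are the associated graded of the Du Bois complex of the pair [DB, §4]. The projection formula identifies the three functors. ∎

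### 2.3. Steps

Adjoin $\tau^{1/2}$ formally, by taking two copies of $\mathcal D$. The functors $\tau^{-1/2}T_i$, the $X^\nu$ and the diagram automorphisms now satisfy the defining relations of the double affine braid group of [M, §3.4]. Its commuting elements $Y^\mu$, $\mu\in P^\vee$, equal $\tau^{-\langle\rho,\mu\rangle}\mathbf Y^\mu$ for dominant $\mu$. The eigenobject condition becomes
$$Y^\mu M\cong\gamma_\lambda(\mu)M,\qquad\gamma_\lambda(\mu)=\mathbf q^{-\langle\lambda,\mu\rangle}\tau^{\langle v_\lambda^{-1}\rho,\mu\rangle}.$$

Let $\beta_j=\alpha_j$ for $j\ge1$, and let $-\beta_0$ be the highest short root. The extended affine Weyl group $\mathsf W=P\rtimes W$ has simple reflections
$$\mathsf s_j\lambda=\lambda-(\langle\lambda,\beta_j^\vee\rangle+\delta_{j0})\beta_j .$$
The translation by $\lambda$ factors as $\mathsf t_\lambda=u_\lambda v_\lambda$, with $u_\lambda$ shortest in $\mathsf t_\lambda W$. Write $\nu\preceq\lambda$ if $u_\nu\le u_\lambda$ in the Bruhat order. Recall that $\nu\preceq\lambda_-$ if and only if $\lambda_+-\nu_+\in Q_+$.

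The duality theorem [M, (3.5.1)], together with [M, §§3.1–3.4], gives elements $\mathsf T_w$ for $w\in\mathsf W$. They lie in the group generated by the $X^\nu$ and $\tau^{-1/2}T_1,\dots,\tau^{-1/2}T_r$. Writing $\mathsf T_j=\mathsf T_{\mathsf s_j}$, they have these properties.

* **(B1)** $\mathsf T_{ww'}=\mathsf T_w\mathsf T_{w'}$ when lengths add, and $\mathsf T_j=\tau^{-1/2}T_j$ for $j\ge1$.
* **(B2)** $X^\lambda$ is obtained from any reduced expression for $\mathsf T_{\mathsf t_\lambda}$ by inverting some of the $\mathsf T_j$. For antidominant $\lambda$, $X^\lambda=\mathsf T_{\mathsf t_\lambda}$.
* **(B3)** If $\langle\beta_j,\mu\rangle=1$, then $Y^\mu=\mathbf q^{\delta_{j0}}\mathsf T_jY^{\mu-\beta_j^\vee}\mathsf T_j$. If $\ell(u_\lambda)=0$, then $Y^\mu\mathsf T_{u_\lambda}=\mathbf q^{-\langle\lambda,\mu\rangle}\mathsf T_{u_\lambda}Y^{v_\lambda\mu}$.

A *step* is a pair $\lambda\prec\lambda'=\mathsf s_j\lambda$. Its *level* is $n=\langle\lambda,\beta_j^\vee\rangle+\delta_{j0}\ge1$, and its *root* is $\beta=-v_\lambda\beta_j\in\Phi_+$. Passing from $u_\lambda$ to $u_{\lambda'}=\mathsf s_ju_\lambda$ adds the affine coroot $n-\beta^\vee$ to the inversion set. The inversions of $u_\lambda$ are exactly
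$$n-\beta^\vee\qquad(\beta\in\Phi_+,\ 1\le n\le N_\beta(\lambda));\tag{2.4}$$
see [M, §2.4].

**Lemma 2.1.** *For a step, put $T=\tau^{1/2}\mathsf T_j$. There are triangles (2.3) for $T$, with $D$ the monad of an adjunction. For $\phi=p\iota$ and $a=\varepsilon\eta$ there is a triangle*
$$\tau T^{-1}M\xrightarrow{\phi}TM\to\operatorname{cone}(a_M).\tag{2.5}$$
*Moreover, $a_{\mathbb C_\lambda}$ is a nonzero element of $\operatorname{Hom}(\mathbb C_\lambda,\tau\mathbb C_\lambda)=\mathfrak h^*$.*

*Proof.* As in [R], $\mathsf T_0$ is conjugate to some $\mathsf T_i$ with $i\ge1$. If $P\ne Q$, conjugate by an element of length zero. Otherwise the affine node has a simple bond, and the braid relation gives the conjugacy. Thus always $T=gT_ig^{-1}$ with $i\ge1$, and we conjugate (2.3) by $g$. The octahedral axiom gives (2.5).

First take $T=T_i$ and a weight $\nu$ with $\langle\nu,\alpha_i^\vee\rangle>0$. Then $T\mathbb C_\nu$ has no cohomology of weight $\nu$. Also $\tau T^{-1}\mathbb C_\nu\cong X^{\alpha_i-\omega_i}T\mathbb C_{\nu+\omega_i}$, where $\omega_i$ is the fundamental weight. The $\nu$-weight space of this module has basis $f_iv,(f_i\xi)v$, where $v$ spans $\mathbb C_{\nu+\omega_i}$, and $(h_i\xi)f_iv=-2(f_i\xi)v$. By (2.5), $\mathfrak h\xi$ acts nontrivially on the cohomology of $\operatorname{cone}(a_{\mathbb C_\nu})$. Hence $a_{\mathbb C_\nu}\ne0$.

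In general we must show that the transformation $a$ for $T_i$ is nonzero on $M=g^{-1}\mathbb C_\lambda$. At $q=t=1$ the character of $M$ is a monomial $e^\nu$ with $s_i\nu\neq\nu$. Replacing $g$ by $gT_i$ if necessary, assume $\langle\nu,\alpha_i^\vee\rangle>0$. Consider the cohomological functor
$$M'\mapsto\operatorname{Ext}^*_{\Lambda(\mathfrak h\xi)}(\mathbb C,M'_\nu)\otimes_{\mathbb C[\mathfrak h]}\mathbb C(\mathfrak h).$$
It inverts $a$ on each simple module, hence on every finite object. Its value on $M$ has Euler characteristic $1$. So $a_M\ne0$. ∎

### 2.4. Triangularity

For a lower set $S\subset P$, let $\mathcal D_S\subset\mathcal D$ consist of the objects with cohomology weights in $S$. Put $\mathcal Q_\lambda=\mathcal D_{\preceq\lambda}/\mathcal D_{\prec\lambda}$. For a step, the lifting property of the Bruhat order shows that
$$S^\circ=\{\nu\preceq\lambda'\}\setminus\{\lambda,\lambda'\}$$
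is an $\mathsf s_j$-stable lower set. It contains $\{\nu\prec\lambda\}$.

**Lemma 2.2.** *(a) $\mathsf T_j^{\pm1}$ preserves $\mathcal D_S$ whenever $\mathsf s_jS=S$.*

*(b) For a step, $\mathsf T_j$ and $\mathsf T_j^{-1}$ induce isomorphic functors $\mathcal Q_\lambda\to\mathcal Q_{\lambda'}$, taking $\mathbb C_\lambda$ to a shift of $\mathbb C_{\lambda'}$.*

*(c) Each $Y^\mu$ preserves every $\mathcal D_S$, and $Y^\mu\mathbb C_\lambda\cong\gamma_\lambda(\mu)\mathbb C_\lambda$ in $\mathcal Q_\lambda$.*

*Proof.* We follow the standard argument for exotic sheaves. By §2.1 it suffices to consider finite objects. Put $O_\nu=\mathsf T_{u_\nu}\mathbb C_0$, and let $\mathcal C_S$ be the thick subcategory generated by the shifts of $O_\nu$, $\nu\in S$.

If $\mathsf s_j\nu\ne\nu$, one of $\mathsf T_j^{\pm1}O_\nu$ is $O_{\mathsf s_j\nu}$. If $\mathsf s_j\nu=\nu$, then $\mathsf s_ju_\nu=u_\nu s_i$ for some $i\ge1$, and $\mathsf T_jO_\nu$ is a shift of $O_\nu$. With (2.5), this proves (a) and (b) for $\mathcal C_S,O_\nu$ in place of $\mathcal D_S,\mathbb C_\nu$.

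By (B2), $\mathbb C_\lambda=X^\lambda\mathbb C_0$ is then a shift of $O_\lambda$ modulo $\mathcal C_{\prec\lambda}$. Inductively, $\mathcal C_S$ consists exactly of the finite objects of $\mathcal D_S$. This proves (a) and (b).

For (c), we have $Y^\mu\mathbb C_0\cong\tau^{\langle\rho,\mu\rangle}\mathbb C_0$, and (B3) handles all $\lambda$ with $\ell(u_\lambda)=0$. Now induct on the length. For a step and $\langle\beta_j,\mu\rangle=1$, apply $Y^\mu\mathsf T_j^{-1}=\mathbf q^{\delta_{j0}}\mathsf T_jY^{\mu-\beta_j^\vee}$ to $\mathbb C_\lambda$. By (b), the eigenvalue at $\lambda'$ is $\mathbf q^{\delta_{j0}}\gamma_\lambda(\mu-\beta_j^\vee)=\gamma_{\lambda'}(\mu)$. These $\mu$ generate $P^\vee$. ∎

## 3. The normalized eigenobjects

**Lemma 3.1.** *Let $M\in\mathcal D$ be a $\lambda$-eigenobject and $S$ a lower set not containing $\lambda$. Then $\hom(M,M')=0$ for all $M'\in\mathcal D_S$. If $M$ and $M'$ are finite, also $\hom(M',M)=0$.*

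*Proof.* Let $\nu\in S$, and assume inductively that $\hom(M,-)$ vanishes on $\mathcal D_{\prec\nu}$. Choose $\mu$ with $\langle\lambda-\nu,\mu\rangle\ne0$. By Lemma 2.2(c), $Y^\mu$ identifies $\hom(M,\mathbb C_\nu)$ with a shift of itself of nonzero $q$-degree. By (2.1) this space is zero. Extensions and limits give the first assertion. The second is proved in the same way. ∎

*Proof of Theorem 2.* We construct $\mathbb E_\lambda\in\mathcal D_{\preceq\lambda}$, isomorphic to $\mathbb C_\lambda$ in $\mathcal Q_\lambda$, with $\hom(\mathbb E_\lambda,\mathcal D_{\prec\lambda})=0$.

The left orthogonal of $\mathcal D_{\prec\lambda}$ embeds fully faithfully in the quotient. Such an object is therefore unique, and it is a $\lambda$-eigenobject by Lemma 2.2(c). Its character is a monic eigenfunction with the eigenvalues of $E_\lambda$, so it equals $E_\lambda$. Conversely, an object as in Theorem 2 has these properties, by Lemma 3.1 and the filtration by total degree.

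If $\ell(u_\lambda)=0$, take $\mathbb C_\lambda$. Now consider a step of level $n$ and root $\beta$, and suppose $F=\mathbb E_\lambda$ exists. Put $b=\operatorname{ht}\beta^\vee$. Let $\chi$ denote both the shift $\mathbf q^n\tau^b$ and the monomial $q^nt^b$. Choose $\mu$ with $\langle\beta_j,\mu\rangle=1$ and put
$$Z=\gamma_\lambda(\mu)^{-1}\mathbf q^{\delta_{j0}}Y^{\mu-\beta_j^\vee}.$$
By (B3), we can fix isomorphisms
$$ZF\cong\chi F,\qquad ZTF\cong\tau T^{-1}F.\tag{3.1}$$

For integers $k\ge0$ put $M_k=Z^kTF$ and $M_{k+1/2}=Z^kDF$. Applying $Z^k$ to (2.3) gives triangles
$$\chi^kF\xrightarrow{Z^k\eta}M_{k+1/2}\to M_k,\qquad\chi^k\tau F[-1]\xrightarrow{Z^k\kappa}M_{k+1}\to M_{k+1/2}.\tag{3.2}$$
Since $n\ge1$, the tower converges. Its limit $F'$ satisfies $ZF'\cong F'$, and in $\mathcal Q_{\lambda'}$ it is a shift of $\mathbb C_{\lambda'}$.

By Lemmas 3.1 and 2.2, $F$ and all $M_s$ are left orthogonal to $\mathcal D_{S^\circ}$. By (2.2), so is $F'$. Applying $Z$ then identifies $\hom(F',\mathbb C_\lambda)$ with its shift by $\chi$, so this space vanishes too. Hence a shift of $F'$ is $\mathbb E_{\lambda'}$. ∎

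## 4. The Ext algebra along one step

Keep this notation, and put
$$A_\lambda=\hom(\mathbb E_\lambda,\mathbb E_\lambda)=\hom_{\mathcal Q_\lambda}(\mathbb C_\lambda,\mathbb C_\lambda).$$
The functor $T$ induces a homomorphism from $A=A_\lambda$ to $A'=A_{\lambda'}$. Write $A(m)$ for the part of $q$-degree $m$. We omit shifts from the names of morphisms. Put
$$K=\hom(F,TF),\qquad K'=\hom(F,\tau T^{-1}F),\qquad V_s=\hom(M_s,TF).$$
The algebra $A$ acts on these spaces on the left through $T$ or $T^{-1}$, and on $K,K'$ on the right.

By orthogonality to $\mathcal D_{S^\circ}$, we may replace $F$ by $\mathbb C_\lambda$ in each target. So (2.1) and (2.2) apply, and
$$V_0=A,\qquad\operatorname{colim}V_s=A'.$$
By (3.1), $Z$ identifies $K$ with a shift of $K'$, up to automorphisms of $A$, and $\mathcal P(K)=\chi\mathcal P(K')$. The element $\kappa\in K'$ has degree $t^{-1}y$. Put $e=Z^{-1}\kappa\in K$.

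The triangles (3.2) give long exact sequences of left $A$-modules
$$\cdots\to V_{s-1/2}\to V_s\xrightarrow{\mathrm{res}_s}\sigma_sK\to\cdots,\qquad\sigma_{k+1/2}=\chi^k,\quad\sigma_{k+1}=\chi^kty^{-1},\tag{4.1}$$
where $\sigma_s$ denotes a shift of degrees.

**Lemma 4.1.** *Suppose $A$ has $q$-degrees in $\mathbb Z_{\ge0}$.*

*(a) $K$ has $q$-degrees in $\mathbb Z_{\ge n}$. Hence $A\to A'$ is an isomorphism in all other $q$-degrees.*

*(b) Suppose that up to $q$-degree $m$, $A$ is free supercommutative over a polynomial ring $A(0)$. If $n\le m$, suppose also that it has a free generator $w$ of degree $\chi y$ with $\kappa w=0$. Then, up to $q$-degree $m$,*
$$K'=\kappa A=A\kappa\cong A/(a,w),\qquad\mathcal P(K')=\frac{t^{-1}y(1-t)}{1+\chi y}\,\mathcal P(A),$$
*where $w=0$ if $n>m$.*

*Proof.* Apply $\hom(F,-)$ to (2.5). In any $q$-degree where $A$ vanishes, $\phi_*:K'\to K$ is an isomorphism. Since $\mathcal P(K)=\chi\mathcal P(K')$ and the $q$-degrees are bounded below, $K'$ has $q$-degrees in $\mathbb Z_{\ge0}$. With (4.1), this proves (a).

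For (b), work in $q$-degrees $\le m$. The element $a\in A(0)$ is nonzero, as Lemma 2.1 shows on passing to $\lambda$-weight spaces. It is therefore a nonzerodivisor. Put $\bar A=A/aA$. Then $\hom(F,\operatorname{cone}(a))=t^{-1}\bar A$, and the connecting map to $K'$ is $f\mapsto\pm\kappa f$. Let $J\subset\bar A$ be its kernel, and let $\Pi=\mathcal P(\operatorname{im}\phi_*)$. Exactness gives
$$\mathcal P(K')=\Pi+t^{-1}y\bigl(\mathcal P(\bar A)-\mathcal P(J)\bigr),\qquad\chi\mathcal P(K')=\Pi+t^{-1}\mathcal P(J).$$
We have $J\supset w\bar A$ and $(1+\chi y)\mathcal P(w\bar A)=\chi y\,\mathcal P(\bar A)$. Eliminating $\mathcal P(K')$ gives
$$t\,\Pi=-\frac{1+\chi y}{1-\chi}\,\mathcal P(J/w\bar A).$$
The left side has nonnegative coefficients and the right side nonpositive ones. So $\Pi=0$ and $J=w\bar A$. Finally, $\kappa A=A\kappa$ by naturality of $\kappa$. ∎

**Lemma 4.2.** *Suppose that $\theta\in V_{1/2}$ and $x\in V_1$ satisfy $\theta\eta=e=x\kappa$, and that $K=Ae$ up to $q$-degree $m$. Then, up to $q$-degree $m$, all $\mathrm{res}_s$ are surjective, all $V_s\to A'$ are injective, and $A'$ is generated by $A$ and $A'(n)$.*

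*Proof.* Put $x^{(k)}=x\circ Zx\circ\cdots\circ Z^{k-1}x\in V_k$. Since $\kappa=Ze$, induction gives $x^{(k)}\circ Z^ke=e$. Thus
$$\mathrm{res}_k(x^{(k)})=e,\qquad\mathrm{res}_{k+1/2}(x^{(k)}\circ Z^k\theta)=e.$$
Hence (4.1) breaks into short exact sequences in this range, and these elements, together with $1$, generate $A'$ as a left $A$-module. In $\mathcal Q_{\lambda'}$ each of them is a product of elements of $A'(n)$. ∎

**Lemma 4.3.** *Suppose $A(0)$ is a polynomial ring over which $A(n)$ is torsion-free on the right. There exist $\theta\in V_{1/2}$, elements $w,w_1\in A$ of degree $\chi y$, and a nonzero $c\in A$ of degree $t$, such that*
$$\theta\eta=e,\qquad\theta c=w\ \text{ in }A',\qquad w_1c=aw,\qquad\kappa w_1=0.$$

*Proof.* Since $\kappa\varepsilon=0$, we have $\kappa a=0$. So $c=Z^{-1}(a)$ satisfies $ec=0$. The composite $F\xrightarrow{e}TF\to F[1]$ lies in $A(n)$ and is killed by $c$, hence vanishes. Thus $e=pg$ for some $g:F\to DF$. As $pgc=0$, we have $gc=\eta w$ for some $w\in A$.

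By adjunction, $g$ extends to $\hat g:DF\to DF$ with $\hat g\eta=g$ and $\hat g\,D(c)=D(w)$. Take $\theta=p\hat g$ and $w_1=\varepsilon g$. ∎

## 5. Proof of Theorem 3

Fix $\lambda$. Choose an infinite path of steps $\lambda_0\prec\lambda_1\prec\cdots$, with $\ell(u_{\lambda_0})=0$, that passes through
$$\lambda,\quad\lambda_-,\quad\lambda_--2\rho,\quad\lambda_--4\rho,\ \dots$$
Such a path exists because lengths add in $\mathsf t_{\lambda_-}=v_\lambda u_\lambda$ and in products of antidominant translations. By (2.4), it has exactly one step of each level $n\ge1$ with each root $\beta\in\Phi_+$.

Write $A_k=A_{\lambda_k}$, and identify $A_0$ with $\hom(\mathbb C_0,\mathbb C_0)$ using $\mathsf T_{u_{\lambda_0}}$. We first examine the two ends of the path. Put
$$C=H^*(\mathfrak h[z,\xi],\mathfrak h),\qquad R=C(0)=\mathbb C[\mathfrak h].$$
The algebra $C$ is free supercommutative over $R$. For $m\ge1$, its indecomposables form the $R$-module
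$$L^m=C(m)\Big/\sum_{0<i<m}C(i)C(m-i).$$
This is the sum of two copies of $R\otimes\mathfrak h^*$, generated in degrees $q^mt$ and $q^my$. Taking $\nu$-weight spaces gives a homomorphism $A_\nu\to C$.

**Lemma 5.1.** *At the weights $\lambda_--2l\rho$, these homomorphisms give an isomorphism $\operatorname{colim}A_k\cong C$. The resulting map $A_0\to C$ is restriction of cohomology classes.*

*Proof.* By (B2), the maps from $A_0$ to these algebras, and between them, are induced by functors $X^\nu$. This gives compatibility and the last assertion.

Let $\nu$ be antidominant, and let $\mathbb V$ be the $\mathfrak a$-module induced from the module $\mathbb C_\nu$ over $\mathfrak h[z,\xi]\oplus z\mathfrak n_-[z,\xi]$. Every $\nu'\prec\nu$ lies in $\nu+Q_+$. Shapiro's lemma and weight considerations give
$$\hom(\mathbb V,\mathcal D_{\prec\nu})=0,\qquad\hom(\mathbb V,\mathbb C_\nu)=C.$$
So $\mathbb V\to\mathbb C_\nu$ lifts to $\mathbb V\to\mathbb E_\nu$. The cone $M$ of the lift is left orthogonal to $\mathcal D_{\prec\nu}$ and has no cohomology of weight $\nu$.

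Measure total degree from that of $\mathbb C_\nu$, and fix $d$. If $\nu$ is deep enough in its chamber, all weights of $\mathbb V$ in total degrees $\le d$ are antidominant, hence $\preceq\nu$. If $M$ had cohomology in such a degree, its lowest component would give a nonzero map to a shift of some $\mathbb C_{\nu'}$ with $\nu'\prec\nu$. So it has none, and $A_\nu\to C$ is an isomorphism in total degrees $\le d$. ∎

By Lemma 4.1(a), every $A_k$ has $q$-degrees in $\mathbb Z_{\geq0}$ and $A_k(0)=R$. Moreover, $A_k(m)=C(m)$ for $k$ large. Let $L_k^m\subset L^m$ be the image of $A_k(m)$, and let $d_1,\dots,d_r$ be the exponents of $W$. Inequalities of series below are coefficientwise.

**Lemma 5.2.** *We have*
$$\mathcal P(L^m/L^m_0)\ge\frac{q^m(t+y)}{(1-t)^{r-1}}\sum_{\beta\in\Phi_+}t^{\operatorname{ht}\beta^\vee-1}.$$

*Proof.* Let $\mathcal B$ be the flag variety of $\mathfrak g$. By adjunction,
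$$A_0=\hom_{\mathfrak g[z,\xi]}(\mathbb C,R\Gamma(\mathcal B,\Omega^\bullet)).$$
The resulting ring map $R\to H^*(\mathcal B,\Omega^\bullet)$ sends a weight to the first Chern class of its line bundle, up to sign. It is surjective by Borel's theorem. Lifts of a basis therefore identify $R\Gamma(\mathcal B,\Omega^\bullet)$ with a sum of shifts of $\mathbb C$.

Thus $A_0$ is spanned over $R$ by classes from $H^*(\mathfrak g[z,\xi],\mathfrak g)$. These restrict to $W$-invariants of $C$, so $L_0^m\subset R\cdot(L^m)^W$.

By [So], $(R\otimes\mathfrak h^*)^W$ is generated over $R^W$ by the differentials of the basic invariants, whose coefficients have degrees $d_j$. Hence
$$\mathcal P(L^m/L_0^m)\ge \frac{q^m(t+y)}{(1-t)^r}\sum_j(1-t^{d_j}).$$
The Shapiro–Kostant identity [Ko] states that $\sum_j(1-t^{d_j})=(1-t)\sum_\beta t^{\operatorname{ht}\beta^\vee-1}$. ∎

We now prove the following two assertions by induction on $m$.

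* **(I$_m$)** Each $A_k\to C$ is injective up to $q$-degree $m$. The $R$-modules $L_k^1,\dots,L_k^m$ are free. Any homogeneous lifts of their bases freely generate $A_k$ over $R$ up to $q$-degree $m$.
* **(II$_m$)** For each step $\lambda_k\prec\lambda_{k+1}$ of level $n\le m$, elements $\theta,x$ as in Lemma 4.2 exist. There is also $w\in A_k$ of degree $\chi y$, with $\kappa w=0$, whose image belongs to a basis of $L_k^n$.

Both hold for $m=0$. Assume them for $m-1$. Lemma 4.1(b) then applies to every step and shows that $K=A_ke$ up to $q$-degree $m$.

**The count.** A step of level $>m$ does not change $A_k(m)$. For a step of level $<m$, Lemma 4.2 shows that $A_k(m)\to A_{k+1}(m)$ is injective and that $L^m_{k+1}=L^m_k$.

For a step of level $m$, Lemma 4.1 gives $K(m)\cong R/c'R$ as a left module, for a nonzero linear form $c'$. Its generator $e$ has degree $q^mt^{b-1}y$. Only $s=\frac12$ and $s=1$ contribute to (4.1) in $q$-degree $m$. Hence
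$$\mathcal P(L^m_{k+1}/L^m_k)\le(1+ty^{-1})\mathcal P(K(m))=\frac{q^m(t+y)t^{b-1}}{(1-t)^{r-1}}.\tag{5.1}$$
There is one such step for each positive root. The sum of these upper bounds is exactly the lower bound of Lemma 5.2. Therefore every inequality (5.1) is an equality.

It follows that $\mathrm{res}_{1/2}$ and $\mathrm{res}_1$ are surjective in $q$-degree $m$ at each step of level $m$. So $\theta$ and $x$ exist, and $A_k(m)\to A_{k+1}(m)$ is injective at these steps too. Thus every $A_k(m)$ embeds in $C(m)$. At a step of level $m$ we also get
$$L^m_{k+1}/L^m_k=(R/c'R)\,\theta\oplus(R/c'R)\,x,\tag{5.2}$$
where $\theta$ is odd of degree $\chi t^{-1}y$ and $x$ is even of degree $\chi$.

**The modules $L_k^m$.** We use descending induction on $k$, starting from $L_k^m=L^m$ for $k$ large. Suppose $L^m_{k+1}$ is free and the step has level $m$. By (5.2), $\theta$ and $x$ extend to a homogeneous basis of $L^m_{k+1}$ whose other members lie in $L^m_k$. Replacing $\theta,x$ by $c'\theta,c'x$ gives a basis of $L^m_k$.

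Choose $\theta$ as in Lemma 4.3. Since $c\theta=w\in A_k$, the forms $c$ and $c'$ are proportional, and $w$ belongs to a basis of $L^m_k$. The equation $cw_1=aw$ then forces $c$ to divide $a$. As $A_k(m)$ is torsion-free, $w$ is proportional to $w_1$. Hence $\kappa w=0$, which proves (II$_m$).

**The algebras $A_k$.** Lifts of bases of $L^1_k,\dots,L^m_k$ are part of a free generating set of $C\otimes_R\operatorname{Frac}R$, because $L^n/L^n_k$ is torsion. Up to $q$-degree $m$ they therefore generate a free subalgebra of $A_k$.

By (4.1) and Lemmas 4.1 and 4.2, modulo $q^{m+1}$,
$$\frac{\mathcal P(A_{k+1})}{\mathcal P(A_k)}=1+\frac{\chi(1-t)(1+t^{-1}y)}{(1-\chi)(1+\chi y)}=\frac{(1-\chi t)(1+\chi t^{-1}y)}{(1-\chi)(1+\chi y)}.$$
The free subalgebras satisfy the same recursion, by the change of basis above. For large $k$, both algebras agree with $C$ in this range. So their series agree for all $k$, which proves (I$_m$).

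Thus $A_\lambda$ is free supercommutative. By (2.4), the steps of level $n$ after $\lambda$ are those whose root satisfies $N_\beta(\lambda)<n$. Summing the equalities (5.1) over these steps shows that the generators of $q$-degree $n$ have degree enumerator
$$q^n(t+y)\Bigl(r-(1-t)\sum_{N_\beta(\lambda)<n}t^{\operatorname{ht}\beta^\vee-1}\Bigr)=q^n(t+y)\sum_jt^{d_{n,j}}.$$
The last equality is equivalent to (1.1). This proves Theorem 3. ∎

In particular, the conclusions of Lemmas 4.1(b) and 4.2 hold in all degrees.

## 6. Proof of Theorem 4

Keep the path, and put $N=N(\lambda)$. Let $B_k\subset A_k$ be generated by the elements of $y$-degree zero and $q$-degree at most $N$. By Theorem 3, $B_k$ is a polynomial ring over $R$ in $rN$ variables. It is preserved by every graded automorphism of $A_k$, and it maps into $B_{k+1}$. Write $\mathcal H(M)$ for the graded dual of the total cohomology of $M$.

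**Lemma 6.1.** *For $\lambda_k\preceq\lambda$, the $B_k$-module $\mathcal H(\mathbb E_{\lambda_k})$ is finitely generated.*

*Proof.* This is clear for $k=0$. Assume it for $F=\mathbb E_{\lambda_k}$, where $\lambda_k\prec\lambda$, and use the notation of §§3–4 for the next step. Its level is at most $N$, so $x\in B_{k+1}$.

*First, $\mathcal H(M_0)$ and $\mathcal H(M_1)$ are finitely generated over $B_k$.* The filtration of $F$ by total degree is functorial. Applying $T^{\pm1}$ gives a spectral sequence of $B_k$-modules, finite in each $z$-degree,
$$\bigoplus_\nu H^*(F)_\nu\otimes H^*(T^{\pm1}\mathbb C_\nu)\Longrightarrow H^*(T^{\pm1}F).$$
The sum is finite and its second factors are finite-dimensional. Dualize and use that $B_k$ is Noetherian.

*Second, $x:M_1\to M_0$ commutes with $B_k$.* Since $\phi$ is natural, the actions through $T$ and $T^{-1}$ agree in $\mathcal Q_{\lambda_{k+1}}$. For $f\in B_k$, the element $T(f)x-xT^{-1}(f)\in V_1$ therefore maps to $[f,x]=0$ in $A'$. The map $V_1\to A'$ is injective.

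*Third, $x^*:\hom(M_0,F)\to\hom(M_1,F)$ is bijective.* Applying $T^{-1}$ identifies the source with a shift of $K'$, so it is a cyclic left $A$-module generated in degree $y$. Applying $Z^{-1}$ shows that the target is also cyclic, with Poincaré series multiplied by $\chi$. Since $x$ has degree $\chi$, it suffices to show that $x^*$ is nonzero in degree $y$.

Naturality of $\kappa$ at the morphism $Tx:F\to T^2F$ gives
$$\kappa_{T^2F}\circ Tx=\pm x\circ\kappa_F=\pm e\ne0.$$
Applying $T^{-1}$ shows that $T^{-1}(\kappa_{T^2F})\in\hom(M_0,F)$ has nonzero image under $x^*$, as required.

Now let $\Gamma_s=\operatorname{cone}(F'\to M_s)\in\mathcal D_{\prec\lambda_{k+1}}$ for $s=0,1$. Since $F'$ is left orthogonal to this subcategory, morphisms between the $M_s$ extend uniquely to these triangles. Also $\hom(\Gamma_s,-)=\hom(M_s,-)$ on this subcategory.

These functors vanish on $\mathcal D_{S^\circ}$, and $x$ identifies their values on $F$, hence on $\mathbb C_{\lambda_k}$. By extensions and limits, it identifies them on all of $\mathcal D_{\prec\lambda_{k+1}}$. By Yoneda's lemma, $x$ induces an isomorphism $\Gamma_1\cong\chi\Gamma_0$.

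By the first point, the connecting maps $\mathcal H(F')\to\mathcal H(\Gamma_s)$ have finitely generated kernels and cokernels over $B_k$. So $x$ acts invertibly on $\mathcal H(F')$ modulo finitely generated $B_k$-modules. In particular, $\mathcal H(F')/x\mathcal H(F')$ is finitely generated over $B_k$. The grading of $\mathcal H(F')$ by the $z$-degree of $F'$ is bounded below, and $x$ raises it by $n\ge1$. Graded Nakayama shows that $\mathcal H(F')$ is finitely generated over $B_k[x]\subset B_{k+1}$. ∎

**Construction of $\mathbb F_\lambda$.** Let $B=R[x_1,\dots,x_{rN}]$ be the algebra $B_k$ at $\lambda$. Let $\zeta_i$ be the shift corresponding to the degree of $x_i$. By Theorem 3, these shifts are the $\mathbf q^n\tau^{d_{n,j}+1}$ with $n\le N$. Form the Koszul complex of objects of $\mathcal D$
$$\mathbb E_\lambda\to\bigoplus_i\zeta_i\mathbb E_\lambda\to\bigoplus_{i<i'}\zeta_i\zeta_{i'}\mathbb E_\lambda\to\cdots.\tag{6.1}$$

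A bounded complex in a triangulated category with no negative Ext groups between its terms has a convolution, that is, an iterated cone, unique up to isomorphism [O, Lemma 1.5]. This applies to (6.1), because $A_\lambda$ has no negative $y$-degrees. Let $\mathbb F_\lambda$ be the convolution, with the first term in degree zero. Its weights and character are as stated in Theorem 4.

The spectral sequence computing $\mathcal H(\mathbb F_\lambda)$ has second page $\operatorname{Tor}^B_*(\mathcal H(\mathbb E_\lambda),R)$. By Lemma 6.1 this is a finitely generated $R$-module, so it occupies finitely many $z$-degrees. Since $\mathbb F_\lambda\in\mathcal D$, it follows that $\mathbb F_\lambda$ is finite.

The functor $\gamma_\lambda(\mu)^{-1}Y^\mu$ fixes $\mathbb E_\lambda$ and induces a graded automorphism $\psi$ of $B$. It carries (6.1) to the Koszul complex of $\psi(x_1),\dots,\psi(x_{rN})$. Both sequences generate the ideal $B_+$ of positive $q$-degree. Their Koszul complexes over $B$ are minimal graded free resolutions of $B/B_+$, hence isomorphic. So the two complexes in $\mathcal D$ are isomorphic. By uniqueness of convolutions, $\mathbb F_\lambda$ is a $\lambda$-eigenobject. This proves (1).

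**Orthogonality.** For $\lambda\ne\nu$, choose $\mu$ with $\langle\lambda-\nu,\mu\rangle\ne0$. Then $Y^\mu$ identifies $\hom(\mathbb F_\lambda,\mathbb F_\nu)$ with a shift of itself of nonzero $q$-degree. Since $\mathbb F_\nu$ is finite, (2.1) forces this space to vanish. This proves (2).

**The symmetric case.** Serre duality gives $\mathbf L\mathrm{Ind}\cong\tau^{|\Phi_+|}\mathbf R\mathrm{Coind}$ [KKM, §4.1]. The object $\mathbf L\mathrm{Ind}\,\mathbb C_\sigma$ is filtered by shifts of the ordinary derived inductions of the weights $\sigma-\sum_{\alpha\in\Psi}\alpha$, for $\Psi\subset\Phi_+$. By the Weyl character formula, induction acts on characters by
$$f\mapsto\sum_{w\in W}w\Bigl(f\prod_{\alpha>0}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Bigr).$$
This is the Hecke symmetrizer, which takes $E_\lambda$ to a nonzero multiple of $P_\lambda$ [M, §§5.5, 5.7].

Each $\rho-\sum_{\alpha\in\Psi}\alpha$ is a weight of the irreducible module of highest weight $\rho$. By Bott's theorem, all highest weights in the cohomology of $\mathbf L\mathrm{Ind}\,\mathbb C_\sigma$ therefore lie in $\sigma_+-Q_+$. Hence $\mathrm{Res}\,\mathbb P_\nu\in\mathcal D_{\preceq\nu_-}$.

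For distinct dominant $\lambda,\nu$, either $\lambda\not\preceq\nu_-$ or $\nu\not\preceq\lambda_-$. Adjunction and Serre duality give, up to a shift,
$$\hom(\mathbb F_\lambda,\mathrm{Res}\,\mathbb P_\nu)\cong\hom_{\mathfrak g[z,\xi]}(\mathbb P_\lambda,\mathbb P_\nu)\cong\hom(\mathrm{Res}\,\mathbb P_\lambda,\mathbb F_\nu).$$
By Lemma 3.1, the left side vanishes in the first case and the right side vanishes in the second. This proves (3). ∎
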